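# Capacity of satellite-based Quantum Information Networks: Optimal sources, Schedules, and Limits

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** In a satellite-based Quantum Information Network (QIN), satellites emit entangled photons, and ground stations store and swap the entanglement that reaches them. The performance of this architecture has so far been estimated for chosen sources and protocols. Here we optimise over all multi-photon states and all adaptive ground protocols, for any constellation and any number of ground repeaters. A linear program over Bell pairs gives the end-to-end entanglement and secret-key capacities to within a factor $1/(1-(m-1)\eta)$, where $m$ is the number of stations served jointly by one source and $\eta$ is the largest link transmissivity. For a published low-orbit link budget, the remaining gap is below 1% for up to nine stations per source. Multipartite entanglement and erasure codes therefore bring almost no gain. We extend the result to unknown cloud cover, several pairs of users and arbitrary optical states. Finally, we apply it to a proposed Paris–Nice demonstrator and bound the rate–distance product of a constellation.

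## I. Introduction

Quantum networks supply distant users with entanglement, which they spend on teleportation, sensing or cryptography [1]. Satellites can deliver this resource over distances that direct fibre links cannot cover [2]. De Forges de Parny *et al.* [3] proposed a complete architecture in which satellites act as mid-point sources, while storage and entanglement swapping take place on the ground. For a demonstrator linking Paris and Nice, their best simulated design yields 6038 distilled coincidences per day.

That figure describes one source and one protocol on one link. Other studies treat constellations [4], scheduling [5], overpass geometry and repeater performance [6], and satellites with many terminals [7], all with photon pairs as the resource. A satellite could instead emit multipartite states, some of which withstand loss [8], or spread an erasure code over several stations. These studies leave open how much such strategies could gain.

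Existing network capacity theorems [9–13] do not settle the question. They let every transmitter keep quantum systems and use them after learning which photons arrived, which turns the satellite into a repeater. On the Paris–Nice link, the resulting capacity is more than 800 times that of a mid-point source.

In this paper we determine the capacity of the architecture of Ref. [3] at high loss. The main step shows that, after loss, the squashed entanglement [14] of any state is bounded *across all relevant cuts at once* by that of a single allocation of Bell pairs. For two stations alone, a bound proportional to the product of the transmissivities is essentially a consequence of monogamy [15]. A network needs more, since bounding each cut separately can be wrong by a factor of two with only one repeater.

Several ingredients are borrowed. Conditioning on part of the lost signal comes from Takeoka, Guha and Wilde [16], and the cut-set and flow arguments come from Refs. [9–11]. Integrating a multilinear extension along the diagonal is familiar from cooperative games [17] and from area theorems for erasure codes [18]. To our knowledge, the simultaneous bound and the resulting network capacities are new.

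## II. Results

### A. Model of a satellite-based QIN

#### 1. Ground and Space segments

The ground stations form a finite set $V$ and start unentangled. They have ideal memories, can herald a photon without disturbing its state, and may use any local operations and public classical communication (LOCC).

Operations repeat with a fixed period, divided into finitely many *windows*. In each window, one *configuration* is chosen from a finite list. A configuration is a set of beams aimed at no more than $m$ stations.

i) Beam $b$ goes to station $v_b$ and carries an even number $\nu_b$ of photons. Each photon occupies its own frame of $d\ge2$ modes, and is thus a qudit.

ii) Given the fading factors $\xi_v\in[0,1]$, each photon arrives independently with probability $\xi_{v_b}\eta_b$. The clear-sky transmissivity $\eta_b\le\eta$ is known.

iii) The fading factors take finitely many values and may be correlated between stations. Their law is known, but their values are unknown to the source and independent between windows. "No fading" means $\xi_v=1$.

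iv) The source emits *any* joint state of all the photons of the window. The state and the configuration may depend on all earlier public messages. The source retains no quantum system and no secret afterwards.

A window can be one time step of one satellite. It can also span a whole orbit or several satellites. This covers on-board storage and inter-satellite entanglement, provided that no feedback from the ground is used within the window.

Rates $R_{ij}$ are achievable if, after $n$ periods, each pair of users holds $nR_{ij}$ ebits, or key bits, with total trace-distance error tending to zero. For keys, all stations are trusted. The eavesdropper hears every message and holds the purification of the stations' systems, including the lost photons. For two users $A$ and $B$, we write $Q$ and $P$ for the suprema of the entanglement and key rates. Logarithms are in base 2.

#### 2. Bell-pair strategies

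The reference strategy emits $x_{bb'}$ maximally entangled pairs between distinct beams $b$ and $b'$, subject to

$$x_{bb'}=x_{b'b}\ge0,\qquad \sum_{b'}x_{bb'}\le\nu_b. \tag{1}$$

A pair survives with probability $T_{bb'}=\mathbb E[\xi_{v_b}\xi_{v_{b'}}]\,\eta_b\eta_{b'}$. Summing over windows gives a mean number $c_{ij}$ of pairs delivered to stations $i,j$ per period. With time-sharing between configurations, these vectors $c$ form a polytope $\mathcal P$.

For $S\subset V$, put $c(S)=\sum_{i\in S,\,j\notin S}c_{ij}$. For weights $\ell_{ij}\ge0$ with $\ell_{ii}=0$, put

$$W(\ell)=\max_{c\in\mathcal P}\sum_{i<j}c_{ij}\ell_{ij}=\sum_{\text{windows}}\ \max_{\text{config.}}\ \max_x\sum_{b<b'}T_{bb'}\,x_{bb'}\,\ell_{v_bv_{b'}}. \tag{2}$$

The accuracy of our bounds is set by either of two factors:

$$\text{(a)}\ \ \gamma(\Delta)=\frac1{1-K\eta-2\Delta},\qquad \text{(b)}\ \ \gamma(\Delta)=\frac{e^{s}}{1-s-\eta-2\Delta},\quad s=\sqrt{m\eta}. \tag{3}$$

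Form (a) applies without fading, with the value of $K$ given in each statement. Form (b) applies with any fading. Denominators are assumed positive, and $\gamma$ means $\gamma(0)$. All proofs are in the Methods section.

### B. Capacity of the network

#### 1. Two end users

**Theorem 1.** *Let $F=\max_{c\in\mathcal P}\min_{S:\,A\in S,\,B\notin S}c(S)$. With $K=m-1$,*

$$F\log d\ \le\ Q\ \le\ P\ \le\ \gamma F\log d. \tag{4}$$

*Moreover,*

$$F=\min_\varphi W\big(|\varphi_i-\varphi_j|\big), \tag{5}$$

*where $\varphi:V\to[0,1]$ satisfies $\varphi_A=0$ and $\varphi_B=1$.*

The factor $\gamma$ is independent of the size of the network and of the number of photons prepared jointly. It tends to 1 as $\eta\to0$. With fading, the theorem also rules out a leading-order diversity gain from coding across stations against cloud.

Equation (5) gives a scheduling rule. Each station has a price $\varphi_i$, and each source uses a pairing of maximum weight, with weights $T_{bb'}|\varphi_{v_b}-\varphi_{v_{b'}}|$. Ties are shared so as to balance the flow.

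As an example, take one window without fading and three beams of $\nu$ photons. Two go to the users with transmissivity $\eta_U$, and one goes to a repeater with transmissivity $\eta_M>\eta_U$. By symmetry and concavity, the users can be given the same number $x\le\nu/2$ of pairs with the repeater, leaving $\nu-x$ direct pairs. The flow is $\eta_U\eta_Mx+\eta_U^2(\nu-x)$, so

$$F=\tfrac12\nu\,\eta_U(\eta_M+\eta_U).$$

Optimising the source separately for each cut would give $\nu\eta_U\eta_M$, up to twice as much.

The factor $\gamma$ cannot simply be dropped. Send two qutrits to $A$ and six to $B$, each with transmissivity $3/4$. Bell pairs deliver each of Bob's halves with probability $3/4$. Encoding each half in the three-qutrit threshold code [19] raises this to $27/32$, and so beats every pair strategy by a factor $9/8$.

#### 2. Several pairs of users

We call a rate vector *routable* if, for some $c\in\mathcal P$, it can be carried by simultaneous flows with edge capacities $c_{ij}$.

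**Theorem 2.** *Take $K=2^{m-1}-1$. Suppose that the demands involve at most four users, or that every demand involves one of two hubs. The number of repeaters is unrestricted. Then, for both entanglement and key:*

*i) if $R/\log d$ is routable, $R$ is in the closure of the achievable region;*

*ii) if $R$ is achievable, $R/(\gamma\log d)$ is routable.*

*For an arbitrary set of $k\ge2$ demands, the same holds with $\gamma$ multiplied by $O(\log k)$.*

#### 3. Arbitrary optical states

Down-conversion and continuous-variable sources do not emit exactly one photon per frame. We therefore let beam $b$ consist of $d\nu_b$ bosonic modes, each subject to pure loss with transmissivity $\xi_{v_b}\eta_b$. The only constraint is that its mean total photon number is at most $\nu_b$.

**Theorem 3.** *In this model, the upper bounds of Theorems 1 and 2, and Theorem 4 below, hold with $\gamma\log d$ replaced by*

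$$\Gamma=\inf_{\Delta>0}\ \gamma(\Delta)\log(1+d/\Delta). \tag{6}$$

Taking $\Delta=1/\log d$ shows that $\Gamma/\log d\to\gamma$ as $d\to\infty$. Bell pairs thus remain asymptotically optimal for sources with few photons per mode. All our upper bounds also hold with background light and dark counts, since the stations could add such noise themselves.

### C. Consequences for system design

#### 1. The Paris–Nice demonstrator

The best design of Ref. [3] uses a 600 km orbit and a wavelength of 1550 nm. Its link model gives a zenith attenuation of 141.7 and a system efficiency of 0.161, hence $\eta\simeq1.14\times10^{-3}$. Without fading, Theorem 1 then has $\gamma<1.0012$ for two stations and $\gamma<1.01$ for $m\le9$. With arbitrary fading, $\gamma<1.13$ for $m\le3$.

The source emits $\mu=0.02$ pairs per 200 ps, or $10^8$ pairs per second. Counting polarisation and time bins, this is one photon per 100 modes. Ref. [3] reports 8753 raw coincidences per day after sifting by $1/2$. At high loss, its coincidence formula reduces to $\eta_1\eta_2\mu(1+3\mu/2)$ per pulse, with background terms of about 0.1% or less. Hence $F\simeq2\times8753/1.03\simeq1.70\times10^4$ per day, which gives Table I.

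**Table I.** Daily clear-sky yield for the orbit, telescopes and photon flux of Ref. [3]. The two capacities are attained with ideal pair sources and memories and no background. The last row uses $\Delta=0.06$.

| Case | Ebits or key bits per day |
|---|---|
| Simulated design of Ref. [3] | $6.0\times10^3$ |
| Capacity with polarisation qubits ($d=2$) | $1.70\times10^4$ |
| Capacity with one photon per 100 modes ($d=100$) | $1.13\times10^5$ |
| Upper bound for any optical state | $2.1\times10^5$ |

Ideal high-dimensional pairs would raise the reported yield by a factor of about 19. At this photon flux and number of modes, no source or ground protocol can raise it by more than a factor of 35.

#### 2. A limit for a whole constellation

We now bound the sum of rate times distance, the analogue of the transport capacity of wireless networks [20]. Let $D_{ij}$ be the great-circle distance between stations $i$ and $j$.

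**Theorem 4.** *Suppose that each window is an emission from one position at altitude $h$ above a spherical Earth, towards stations that see the satellite above the horizon. Suppose that $\eta_b\le\eta h^2/L_b^2$, where $L_b$ is the slant range. If the constellation emits at most $N_{\rm ph}$ photons per period, then, with $K=2^{m-1}-1$, all achievable rates obey*

$$\sum_{i<j}R_{ij}D_{ij}\le\frac{3\sqrt3}{16}\,\eta^2h\,N_{\rm ph}\,\gamma\log d. \tag{7}$$

This holds for all orbital planes and all placements of ground repeaters. The link model of Ref. [3] satisfies the hypothesis. With two beams of $10^8$ polarisation qubits per second, one of its low-orbit satellites contributes at most $5.1\times10^4$ ebit km/s. Its 8000 km design, for which $\eta\simeq2.78\times10^{-5}$, contributes at most about $400$ ebit km/s.

Ref. [3] sets a target of 1000 qubits per second for industrial users. Meeting it over 10,000 km therefore requires at least about 200 such low-orbit satellites, even with ideal repeaters everywhere on the ground.

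## III. Conclusions

We have determined the two-user capacity of a satellite-based QIN up to a factor that tends to one at high loss. Bell pairs, maximum-weight scheduling and ground swapping are nearly optimal. Without satellite repeaters, substantial gains on these downlinks must come from the link budget, the photon flux, the number of modes per photon or the geometry.

Some questions remain open. The converses assume vanishing error, and we do not know the best possible $\gamma$. For arbitrary optical states at finite $d$, the bounds differ by the ratio $\Gamma/\log d$, about 1.8 in Table I. Achievability assumes ideal hardware and stations that can receive every beam aimed at them. We have not treated weather correlated in time or multipartite target states.

## IV. Methods

### A. Entropic tools

The squashed entanglement is $E_{\rm sq}(X{:}Y)=\frac12\inf I(X{:}Y|E)$, where the infimum runs over all extensions of the state. We use three published facts.

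(E1) $E_{\rm sq}$ is convex, additive on tensor products, and non-increasing on average under LOCC [14].

(E2) A state with fidelity at least $1-\varepsilon$ to a private state of $r$ key bits satisfies $(1-2\sqrt\varepsilon)\,r\le E_{\rm sq}+4$. This follows from Theorem 2 of Ref. [21]. A key protocol in which the parties keep all their ancillas, and the eavesdropper holds the purification, produces an approximate private state [22].

(E3) For disjoint systems, strong subadditivity gives $I(q{:}r|Y)\ge0$ and $H(q|Y)+H(q|Z)\ge0$.

### B. Domination by one allocation of pairs

Consider any state of finitely many finite-dimensional carriers. Carrier $q$ has a destination $v(q)$ among $m$ stations and a transmissivity $\eta_q\le\eta$.

A *test* $(S,\xi)$ consists of a set $S$ of stations and a vector $\xi\in[0,1]^m$. In this test, each carrier is delivered independently with probability $\xi_{v(q)}\eta_q$, and is otherwise replaced by an erasure flag. Let $E(S,\xi)$ be the resulting squashed entanglement between $S$ and the other stations.

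Let $H_q(\Delta)$ be the mean of $H(q|X)$, where $X$ contains each other carrier independently with probability $\Delta$. In particular, $H_q(0)=H(q)$.

**Lemma 1.** *Consider either (a) $K$ given tests or (b) all tests, with the corresponding $\gamma(\Delta)$ of Eq. (3) and $\Delta\ge0$. There are symmetric weights $w_{qr}\ge0$, independent of the test, such that*

$$\sum_r w_{qr}\le\gamma(\Delta)H_q(\Delta)\quad\text{for every }q, \tag{8}$$

*and every test considered satisfies*

$$E(S,\xi)\le\sum_{v(q)\in S,\ v(r)\notin S}\xi_{v(q)}\xi_{v(r)}\,\eta_q\eta_r\,w_{qr}. \tag{9}$$

*Proof.* **Step 1: a budget for each carrier.** For a vector $z$ with entries in $[0,1]$, let $X_z$ contain each carrier $q$ independently with probability $z_q$. The function $f(z)=\mathbb E\,H(X_z)$ is affine in each coordinate, and

$$G_q:=\partial_qf=\mathbb E\,H(q\,|\,X_z\setminus\{q\}),$$

$$J_{qr}:=-\partial_q\partial_rf=\mathbb E\,I(q{:}r\,|\,X_z\setminus\{q,r\})\ge0\quad(q\ne r).$$

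Also $J_{qq}=0$. Hence $G_q$ is non-increasing in every coordinate.

Write $\mathbf 1$ for the all-ones vector. We have $G_q(\Delta\mathbf1)=H_q(\Delta)$. The complement of $X_{\Delta\mathbf1}$ has the law of $X_{(1-\Delta)\mathbf1}$, so (E3) gives $G_q((1-\Delta)\mathbf1)\ge-H_q(\Delta)$.

Let $y$ have entries in $[0,\kappa]$, and let $L=1-\kappa-2\Delta>0$. Then

$$\int_\Delta^{\Delta+L}\sum_rJ_{qr}(y+t\mathbf1)\,dt=G_q(y+\Delta\mathbf1)-G_q\big(y+(\Delta+L)\mathbf1\big)\le2H_q(\Delta).$$

Now let $y$ be random with entries in $[0,\kappa]$, and let $t$ be independent and uniform on $[\Delta,\Delta+L]$. It follows that

$$\bar J_{qr}:=\tfrac12\,\mathbb E\,J_{qr}(y+t\mathbf1)\quad\text{satisfies}\quad\sum_r\bar J_{qr}\le H_q(\Delta)/L. \tag{10}$$

**Step 2: one test.** Put $u_q=\xi_{v(q)}\eta_q$ if $v(q)\in S$, and $u_q=0$ otherwise. Define $u'$ in the same way for the complement of $S$. Take any $z\ge0$ with $z+u+u'\le\mathbf1$.

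Independently for each carrier, deliver it with probability $u_q+u'_q$, give it to a system $E$ with probability $z_q$, and otherwise discard it. Also give $E$ the classical record of these choices. This is an extension of the stations' state. Evaluating its conditional mutual information gives

$$2E(S,\xi)\le f(z+u)+f(z+u')-f(z)-f(z+u+u').$$

Let $\zeta=\alpha u+\alpha'u'$, with $\alpha,\alpha'$ independent and uniform on $[0,1]$. The right-hand side is a double integral of the mixed derivative in $\alpha$ and $\alpha'$, so

$$E(S,\xi)\le\tfrac12\sum_{q,r}u_qu'_r\;\mathbb E\,J_{qr}(z+\zeta). \tag{11}$$

We may average this over a random $z$ independent of $\zeta$. The law of $z$ may depend on the test. We choose it so that the law of $z+\zeta$ is the same for all tests, or is dominated by a common law.

**Step 3: case (a).** Draw independent vectors $\zeta_1,\dots,\zeta_K$, one for each test. Their entries lie in $[0,\eta]$. Put $y=\sum_k\zeta_k$ and $\kappa=K\eta$. For test $k$, choose

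$$z=t\mathbf1+\sum_{l\ne k}\zeta_l .$$

This is admissible, because $z+u+u'\le(t+K\eta)\mathbf1\le\mathbf1$. For *every* $k$ we have $z+\zeta_k=y+t\mathbf1$. Equations (10) and (11) therefore prove the claim with $w=\bar J$.

**Step 4: case (b).** Put $\Lambda=\sqrt{m/\eta}$ and $\kappa=(\Lambda+1)\eta=s+\eta$. For every test, choose $z_q=t+\eta_q\sigma_{v(q)}$, with $\sigma$ uniform on $[0,\Lambda]^m$. Again $z+u+u'\le(t+\kappa)\mathbf1\le\mathbf1$.

The vector $\zeta$ has the form $\zeta_q=\eta_q\theta_{v(q)}$, with $\theta\in[0,1]^m$ independent of $\sigma$. The law of $\sigma+\theta$ is supported in $[0,\Lambda+1]^m$ and has density at most $\Lambda^{-m}$. It is therefore at most $(1+1/\Lambda)^m\le e^s$ times the law of a vector $\sigma'$ uniform on that larger cube.

Take $y_q=\eta_q\sigma'_{v(q)}$. Since $J_{qr}\ge0$, Eqs. (10) and (11) prove the claim with $w=e^s\bar J$. ∎

### C. Converse for adaptive protocols

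**Lemma 2.** *Let $\lambda$ be a probability distribution on subsets $S\subset V$, and let $\ell_{ij}$ be the probability that $S$ separates $i$ from $j$. In case (a), assume that these subsets split the stations of any configuration in at most $K$ non-trivial ways. Then achievable key rates, and hence achievable entanglement rates, satisfy*

$$\sum_{i<j}R_{ij}\ell_{ij}\le\gamma\log d\;W(\ell). \tag{12}$$

*Proof.* Let the stations keep all their ancillas, and announce $\xi$ after each window. Let $\rho^\tau$ be their state given the public history $\tau$, and define

$$\Phi=\mathbb E_\tau\sum_S\lambda_S\,E_{\rm sq}(S{:}V\setminus S)_{\rho^\tau}.$$

Initially $\Phi=0$, and LOCC cannot increase it by (E1). Given the history, a window adds a state in tensor product with $\rho^\tau$. By additivity, it raises $\Phi$ by the mean of $\sum_S\lambda_SE(S,\xi)$.

Apply Lemma 1 to the photons of the window, with $\Delta=0$ and $H(q)\le\log d$. Trivial splittings contribute nothing. By Eq. (8), the numbers

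$$x_{bb'}=\frac1{\gamma\log d}\sum_{q\in b,\ r\in b'}w_{qr}$$

satisfy Eq. (1). By Eq. (9),

$$\mathbb E_\xi\sum_S\lambda_SE(S,\xi)\le\gamma\log d\sum_{b<b'}T_{bb'}\,x_{bb'}\,\ell_{v_bv_{b'}}. \tag{13}$$

This holds for every history, configuration and emitted state. By Eq. (2), after $n$ periods we have $\Phi\le n\gamma\log d\;W(\ell)$.

At the end, the keys of the pairs separated by $S$ form a joint key of $nR(S)$ bits across that cut, where $R(S)=\sum_{i\in S,\,j\notin S}R_{ij}$. All other station systems serve as its shield. Applying (E2) to each cut, and convexity in $\tau$, gives

$$(1-2\sqrt{\varepsilon_n})\,n\sum_S\lambda_SR(S)\le\Phi+4,\qquad\varepsilon_n\to0.$$

Since $\sum_S\lambda_SR(S)=\sum_{i<j}R_{ij}\ell_{ij}$, the claim follows. ∎

### D. Proofs of Theorems 1 and 2

**Achievability.** Consider non-negative matrices $Y$ with zero diagonal, whose $b$-th row and column each sum to at most $\nu_b$. This bipartite matching polytope has even integer vertices, because the $\nu_b$ are even. The map $Y\mapsto(Y+Y^{T})/2$ sends it onto the polytope (1). Every $x$ is therefore a mixture of integer pairings, and time-sharing realises every $c\in\mathcal P$.

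By the law of large numbers, stations $i,j$ hold $nc_{ij}-o(n)$ maximally entangled qudit pairs after $n$ periods, with probability tending to one. Swapping along the paths of a flow realises that flow [10,11]. This proves Theorem 2 i). With the max-flow min-cut theorem it gives $Q\ge F\log d$. Measuring ebits gives key, so $Q\le P$.

**Converse for Theorem 1.** By the minimax theorem, $F=\min_\lambda W(\ell)$, where $\lambda$ ranges over distributions on sets that contain $A$ but not $B$. Given $\lambda$, let $\varphi_i$ be the probability that $i\notin S$. Then $\varphi_A=0$, $\varphi_B=1$ and $|\varphi_i-\varphi_j|\le\ell_{ij}$.

Conversely, given any admissible $\varphi$, take $S=\{i:\varphi_i\le\theta\}$ with $\theta$ uniform on $[0,1)$. This set separates $i$ from $j$ with probability exactly $|\varphi_i-\varphi_j|$. Since $W$ is monotone, Eq. (5) follows.

These threshold sets are nested, so they split any $m$ stations in at most $m-1$ non-trivial ways. Lemma 2, applied with an optimal $\varphi$, gives $P\le\gamma F\log d$. For an optimal $c$ we also have $F\le\sum_{i<j}c_{ij}|\varphi_i-\varphi_j|\le F$. Each window must therefore attain its maximum in Eq. (2), which is the scheduling rule.

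**Converse for Theorem 2.** A set of $m$ stations has $2^{m-1}-1$ non-trivial splittings, so Lemma 2 holds for every $\lambda$. The minimax theorem then supplies one $c\in\mathcal P$ with $R(S)\le\gamma\log d\;c(S)$ for all $S$.

Papernov's theorem states that this cut condition guarantees a fractional multiflow whenever the demand graph is contained in $K_4$ or in a union of two stars [23]. For $k$ arbitrary demands, the cut condition guarantees a multiflow after division by $O(\log k)$ [24]. ∎

### E. Proof of Theorem 3

Only Eq. (13) needs to be re-established. We may impose an arbitrarily large cut-off on the total photon number, replacing the part of the state above it by vacuum. This raises no beam's mean photon number and changes a given protocol's output arbitrarily little.

Fix a small $\delta>0$ and an integer $k$. Split each mode on a balanced $k$-port beam splitter, with vacuum at the other inputs. Treat the outputs as carriers, each delivered with probability $(1+\delta)\xi_{v_b}\eta_b$.

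A station that receives $j$ parts of a mode can recombine them into that mode attenuated to $j/k$. If $j/k\ge\xi_{v_b}\eta_b$, it can attenuate further and reproduce the true channel. There are finitely many modes and values of $\xi$. Hence this succeeds for all modes with probability at least $p_k$, where $p_k\to1$ as $k\to\infty$, whatever the state. By (E1), the true squashed entanglement is at most $1/p_k$ times that of the carrier model.

It remains to bound $H_q(\Delta)$. Consider a mode with mean photon number $N>0$; a vacuum mode contributes nothing. Let $\rho_t$ be its state after attenuation to $t$, and put $g(N)=(N+1)\log(N+1)-N\log N$.

The quantity $g(tN)-H(\rho_t)$ is the relative entropy of $\rho_t$ with respect to the thermal state of mean $tN$. Attenuation maps these thermal states to one another, so data processing makes this quantity non-decreasing in $t$. Dropping the conditioning on other modes, each part $q$ of this mode satisfies

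$$H_q(\Delta)\le\mathbb E\big[H(\rho_{(j+1)/k})-H(\rho_{j/k})\big]\le\mathbb E\Big[g\Big(\frac{(j+1)N}k\Big)-g\Big(\frac{jN}k\Big)\Big],$$

where $j$ is binomial with parameters $k-1$ and $\Delta$.

Now sum over the $k$ parts. By concavity, $k$ times the last bracket is at most $k\,g(N/k)=O(\log k)$. Moreover, $j/k$ concentrates exponentially around $\Delta>0$. The summed bound therefore tends to

$$Ng'(\Delta N)=N\log\Big(1+\frac1{\Delta N}\Big).$$

This function of $N$ is concave and increasing. The $d\nu_b$ modes of beam $b$ thus give

$$\limsup_{k\to\infty}\sum_{q\in b}H_q(\Delta)\le\nu_b\log(1+d/\Delta).$$

Apply Lemma 1 with $(1+\delta)\eta$ in place of $\eta$, and sum its weights over beams as before. Bound the result by the maximum over $x$, then let $k\to\infty$ and $\delta\to0$. The increase of $\Phi$ in the window is at most $\gamma(\Delta)\log(1+d/\Delta)$ times that window's term in Eq. (2). The rest of the converse is unchanged. ∎

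### F. Proof of Theorem 4

Let $S$ be the set of stations in a uniformly random hemisphere. It separates $i$ from $j$ with probability $D_{ij}/(\pi R_E)$, where $R_E$ is the Earth's radius. Lemma 2 gives $\sum_{i<j}R_{ij}D_{ij}\le\gamma\log d\;W(D)$.

Consider a station at central angle $\psi$ from the point below the satellite. Visibility means $\cos\psi\ge R_E/(R_E+h)$. Using $2\sin(\psi/2)\ge\psi\cos(\psi/2)$ and $\cos^2(\psi/2)\ge\cos\psi$, its slant range $L_b$ satisfies

$$L_b^2=h^2+4R_E(R_E+h)\sin^2(\psi/2)\ge h^2+R_E^2\psi^2 .$$

Write $R_E\psi=h\tan\beta$, with $0\le\beta<\pi/2$. Then $\eta_b\le\eta\cos^2\beta$. For two beams, the triangle inequality gives

$$T_{bb'}D_{v_bv_{b'}}\le\eta^2h\cos^2\beta\cos^2\beta'\,(\tan\beta+\tan\beta')=\eta^2h\sin(\beta+\beta')\cos\beta\cos\beta'.$$

With $\bar\beta=(\beta+\beta')/2$, this is at most $2\eta^2h\sin\bar\beta\cos^3\bar\beta$. The maximum is $(3\sqrt3/8)\,\eta^2h$, reached at $\bar\beta=\pi/6$. By Eq. (1), at most $N_{\rm ph}/2$ pairs are emitted per period. Equation (7) follows. ∎

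**Data availability.** No simulations or experiments were performed. The numerical values follow from the formulas above and from the parameters and results of Ref. [3].
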